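# Wild solutions of scalar Euler–Lagrange equations without laminates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson proved that the Euler–Lagrange equation of a smooth, uniformly convex scalar integrand of quadratic growth can have Hölder continuous $W^{1,p}$ solutions with infinite energy in every ball, for every $p$ below the critical exponent of the planar linear theory. We give a short, self-contained proof. It replaces the staircase laminates and the inductive scheme by one integral constraint on smooth subsolutions, after which Baire's theorem applies directly.

## 1. Introduction

Let $f\in C^\infty(\mathbb R^n)$ satisfy $\lambda I\le \nabla^2 f\le\Lambda I$, where $0<\lambda<\Lambda$. By the theorems of De Giorgi, Nash and Schauder, every $W^{1,2}_{\rm loc}$ solution of

$$\operatorname{div}\big(\nabla f(\nabla u)\big)=0\quad\text{in }\Omega \tag{EL}$$

is smooth. Johansson [J, Theorem B] showed that this fails badly for distributional solutions in $W^{1,p}$ when

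$$p<p_{\lambda,\Lambda}:=\frac{2\sqrt\Lambda}{\sqrt\lambda+\sqrt\Lambda}\in(1,2).$$

His theorem reads as follows. For a bounded Lipschitz domain $\Omega\subset\mathbb R^2$ and any $0<\lambda<\Lambda$, there is an $f$ as above such that, for all $p<p_{\lambda,\Lambda}$ and $\alpha\in(0,1)$, equation (EL) has infinitely many solutions in $W^{1,p}(\Omega)\cap C^\alpha(\overline\Omega)$ with the same affine boundary datum and with $\int_B|\nabla u|^2=\infty$ for every ball $B\subset\Omega$. The number $p_{\lambda,\Lambda}$ is the lower critical exponent of the planar linear theory; see [AFS]. (Theorems A and C of [J] are regularity results with short, independent proofs, and are not our subject.)

We prove Johansson's theorem in the following slightly stronger form.

**Theorem.** *Let $n\ge2$ and $0<\lambda<\Lambda$. Put*

$$a(s)=\frac{\Lambda+\lambda}{2}\,s-\frac{\Lambda-\lambda}{2}\sqrt{1+s^2},\qquad f(\xi)=\int_0^{\xi_1}a(s)\,ds+\frac{\sqrt{\lambda\Lambda}}2\,(\xi_2^2+\dots+\xi_n^2).$$

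*Let $\Omega\subset\mathbb R^n$ be nonempty, bounded and open, and let $\ell$ be an affine function. Let $1<p<p_{\lambda,\Lambda}$, $\alpha\in(0,1)$ and $\varepsilon>0$. Then (EL) has a distributional solution $u\in(\ell+W^{1,p}_0(\Omega))\cap C^\alpha(\overline\Omega)$ such that $u=\ell$ on $\partial\Omega$, $\|u-\ell\|_{C^\alpha(\overline\Omega)}\le\varepsilon$, and*

$$\int_B|\nabla u|^q\,dx=\infty\qquad\text{for every ball }B\subset\Omega\text{ and every }q>p. \tag{1}$$

This contains Johansson's theorem. Indeed, $f$ is real analytic, and $\lambda<a'<\Lambda$ gives $\lambda I\le\nabla^2f\le\Lambda I$. We may take $q=2$ in (1). Finally, (1) forces $u\ne\ell$, so letting $\varepsilon\to0$ gives infinitely many solutions with boundary datum $\ell$.

### Previous methods

The proof in [J, Sections 5–7] follows Astala–Faraco–Székelyhidi [AFS] and Colombo–Tione [CT]. It builds a three-parameter family of Faraco's staircase laminates [F] and finds the asymptotics of their weights. It then interpolates to obtain open target sets and realises the laminates by piecewise affine maps. An induction in the style of Müller–Šverák [MS] tracks the volume carried by every step of the staircase. Infinite energy is deduced from the De Giorgi–Nash theorem.

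The most streamlined version of this method that I know is the framework of Kleiner–Müller–Székelyhidi–Xie [KMSX], extended to restricted sets of matrices in [BKMSV]. It moves the piecewise affine construction and the iteration into general theorems. To apply them, one must still construct a staircase laminate, with tail estimates, from every matrix in an open set. Recently Schikorra and Vincent [SV] used laminates to disprove Calderón–Zygmund estimates for a class of equations that includes Johansson's. Their examples are Lipschitz solutions of the equation with a right-hand side.

### What is new

The main contribution is the proof. It uses no laminates, no piecewise affine maps, no iteration scheme and no elliptic regularity theory. Its only inputs are textbook facts: Baire's theorem, weak compactness, Arzelà–Ascoli, Jensen's inequality and the Riemann–Lebesgue lemma. The arbitrary dimension, open set and affine datum, and the range $q>p$ in (1), come at no extra cost.

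The Baire category method needs a bounded set of subsolutions that is stable under adding oscillations. Here the natural set of subsolutions is unbounded. A bound on the $L^p$ norm is not stable, because oscillations increase strictly convex integrals. We bound instead the integral of an explicit function $U$. This function is comparable to $|z|^p$, yet near each point it is *concave* in one of the two directions in which we can oscillate. Oscillations in that direction preserve the bound.

Several ingredients are borrowed. The idea of an integrand with different asymptotic slopes at $\xi_1=\pm\infty$ is Johansson's. For the Baire method see Dacorogna–Marcellini [DM]. We use Kirchheim's version by points of continuity [K], with smooth subsolutions and localised plane waves as in De Lellis–Székelyhidi [DS], and we find the points of continuity by a classical covering device (cf. [N]). Other Baire arguments producing unbounded solutions appear in [AFS] and [SS]. The function $U$ is a perturbation of Burkholder's function [B], whose connection with laminates is the subject of [BSV]. To my knowledge, its use as a constraint on subsolutions is new. No result from these papers is needed below.

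## 2. Proof of the Theorem

Dividing $f$ by $\sqrt{\lambda\Lambda}$, we may assume that $\lambda\Lambda=1$. Then $\lambda<1$ and $p_{\lambda,\Lambda}=2/(1+\lambda)$. Write $\nabla'$ and $\Delta'$ for the gradient and Laplacian in $x_2,\dots,x_n$. Equation (EL) becomes $\partial_1\big(a(\partial_1u)\big)+\Delta'u=0$. It therefore holds if there is $v\in L^p(\Omega)$ with

$$\partial_1v=\Delta'u\ \text{ in distributions},\qquad v+a(\partial_1u)=0\ \text{ a.e.} \tag{2}$$

The second condition says that $(\partial_1u,v)$ takes values in the boundary of the open set

$$D=\{(s,t)\in\mathbb R^2:\ t+a(s)>0\}.$$

### 2.1. The function $U$

Since $p<2/(1+\lambda)$, we can fix $c$ with

$$\lambda<c<\frac2p-1. \tag{3}$$

For $z=(s,t)$ write $M=\max(s,t)$ and $m=\min(s,t)$. On the set $\{M>0\}$ define the continuous function

$$U(s,t)=M^{p-1}(m+cM).$$

Each inequality in (3) gives one half of the following lemma. We denote by $e_1,e_2$ the standard basis of $\mathbb R^2$.

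**Lemma 1.**

(i) *On $D$ we have $M>0$ and $C^{-1}|z|^p\le U(z)\le C|z|^p$ for some constant $C$.*

(ii) *Every point of $D$ has a neighbourhood on which $U$ is concave in the direction $e_1$, or one on which $U$ is concave in the direction $e_2$.*

*Proof.* (i) Since $\sqrt{1+s^2}\ge|s|$, we have $a(s)\le\min(\lambda s,s/\lambda)$. So on $D$ both $t+\lambda s$ and $s+\lambda t$ are positive, and hence $-\lambda M<m\le M$. It follows that $M>0$, that $M\le|z|\le\sqrt2M$, and that

$$(c-\lambda)M^p\le U\le(1+c)M^p.$$

(ii) By (3), $\gamma:=(2-p)/(cp)>1$. Fix $s>0$. For $t\le s$, the function $t\mapsto U(s,t)$ is affine with slope $s^{p-1}$. For $t\ge s$ it equals $st^{p-1}+ct^p$. Its right derivative at $t=s$ is therefore $(p-1+cp)s^{p-1}$, which is less than $s^{p-1}$ by (3). For $s<t<\gamma s$, its second derivative is

$$(p-1)\,t^{p-3}\big(cp\,t-(2-p)s\big)<0.$$

Thus $U$ is concave in $t$ on the open set $\{s>0,\ t<\gamma s\}$. By symmetry it is concave in $s$ on $\{t>0,\ s<\gamma t\}$. Since $\gamma>1$, these two sets cover $\{M>0\}$. ∎

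### 2.2. Subsolutions

For a pair $w=(u,v)$ write $z_w=(\partial_1u,v)$. Fix constants $T>-a(\partial_1\ell)$ and $L>|\Omega|\,U(\partial_1\ell,T)$. Let $S$ be the set of pairs $w=(u,v)$, with $u\in\ell+C_c^\infty(\Omega)$ and $v\in C^\infty(\mathbb R^n)$, such that

- **(S1)** $\partial_1v=\Delta'u$;
- **(S2)** $z_w(x)\in D$ for all $x\in\overline\Omega$;
- **(S3)** $\int_\Omega U(z_w)\,dx<L$;
- **(S4)** $\|u-\ell\|_{C^\alpha(\overline\Omega)}+\|\nabla'(u-\ell)\|_{L^\infty}<\varepsilon$.

Then $(\ell,T)\in S$. By Lemma 1(i), (S3) and (S4), the set $S$ is bounded in the separable reflexive space $E=W^{1,p}(\Omega)\times L^p(\Omega)$. Let $X$ be the weak closure of $S$, equipped with the weak topology. It is a nonempty compact metrisable space, and we fix a metric $d$ for it.

Every $(u,v)\in X$ is the weak limit of a sequence in $S$. Hence it satisfies (S1) in distributions, and $u\in\ell+W^{1,p}_0(\Omega)$. By Arzelà–Ascoli, we also have $\|u-\ell\|_{C^\alpha(\overline\Omega)}\le\varepsilon$ and $u=\ell$ on $\partial\Omega$.

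It remains to find $w\in X$ such that $z_w\in\partial D$ a.e. and (1) holds. We use one perturbation for each of these two properties.

**Lemma 2 (oscillation).** *For each $\zeta\in D$ there is $\chi\in C_c^\infty(\mathbb R^2)$, with $\chi\ge0$ and $\chi(\zeta)>0$, that has the following property. For every $w\in S$ and $\psi\in C_c^\infty(\Omega;[0,1])$ there are $w_N\in S$ with*

$$w_N\rightharpoonup w\ \text{ in }E,\qquad \|z_{w_N}-z_w\|_{L^1(\Omega)}\to\frac2\pi\int_\Omega\psi\,\chi(z_w)\,dx .$$

*Proof.* By Lemma 1(ii), there are $i\in\{1,2\}$ and an open disc $B_{2r}(\zeta)\subset D$ on which $U$ is concave in the direction $e_i$. Choose $\chi\in C_c^\infty(B_r(\zeta))$ with $0\le\chi\le r$ and $\chi(\zeta)>0$.

Given $w$ and $\psi$, put $\eta=\psi\,\chi(z_w)\in C_c^\infty(\Omega)$. For $x\in\overline\Omega$, the segment

$$I_x=\{z_w(x)+\tau\eta(x)e_i:\ |\tau|\le1\}$$

either is a single point of $D$ or lies in $B_{2r}(\zeta)$. So $U$ is concave on each $I_x$. The union $K$ of these segments is a compact subset of $D$, being a continuous image of $\overline\Omega\times[-1,1]$. Define

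$$g_N=-N^{-2}\eta\,\sin(Nx_i),\qquad w_N=w+(\partial_1g_N,\ \Delta'g_N).$$

Uniformly on $\mathbb R^n$ we have $\partial_i^2g_N=\eta\sin(Nx_i)+O(1/N)$, while all other first and second derivatives of $g_N$ are $O(1/N)$. Hence $w_N\rightharpoonup w$, and

$$z_{w_N}=z_w+\eta\sin(Nx_i)\,e_i+O(1/N). \tag{4}$$

We check that $w_N\in S$ for large $N$. Condition (S1) holds because derivatives commute. Condition (S2) holds because, by (4), $z_{w_N}(\overline\Omega)$ lies within $O(1/N)$ of $K$. The function $\partial_1g_N$ is $O(1/N)$ and has bounded gradient, so its $C^\alpha$ norm is $O(N^{\alpha-1})$. Together with $\nabla'\partial_1g_N=O(1/N)$, this gives (S4).

For (S3), recall that for every continuous function $H$ on $\overline\Omega\times[-1,1]$,

$$\int_\Omega H(x,\sin Nx_i)\,dx\ \to\ \int_\Omega\frac1{2\pi}\int_0^{2\pi}H(x,\sin\theta)\,d\theta\,dx. \tag{5}$$

(For polynomials $H$ this is the Riemann–Lebesgue lemma, and the general case follows by uniform approximation.) Since $U$ is uniformly continuous near $K$, (4), (5) and Jensen's inequality on $I_x$ give

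$$\lim_{N\to\infty}\int_\Omega U(z_{w_N})\,dx=\int_\Omega\frac1{2\pi}\int_0^{2\pi}U(z_w+\eta\sin\theta\;e_i)\,d\theta\,dx\le\int_\Omega U(z_w)\,dx<L.$$

Finally, (4) and (5) give $\|z_{w_N}-z_w\|_{L^1(\Omega)}\to\frac2\pi\int_\Omega\eta\,dx$. ∎

**Lemma 3 (concentration).** *Let $w=(u,v)\in S$, let $B\subset\Omega$ be a ball, and let $q>p$. Then there are $w_N=(u,v_N)\in S$ with $w_N\to w$ in $E$ and $\|v_N\|_{L^q(B)}\to\infty$.*

*Proof.* Let $y$ be the centre of $B$. Choose $\beta\in(1/q,1/p)$ and a nonzero $h\in C_c^\infty(\mathbb R)$ with $h\ge0$. Put

$$v_N=v+N^\beta h\big(N(x_2-y_2)\big).$$

The added term has $L^p(\Omega)$ norm $O(N^{\beta-1/p})$, which tends to $0$. Its $L^q(B)$ norm is of order $N^{\beta-1/q}$, which tends to $\infty$.

The added term is independent of $x_1$ and nonnegative, so (S1) and (S2) are preserved. Condition (S4) is unchanged. The term is supported in a slab of width $O(1/N)$, so by Lemma 1(i) it increases $\int_\Omega U(z_w)\,dx$ by at most $O(N^{\beta p-1})=o(1)$. Hence (S3) holds for large $N$. ∎

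### 2.3. A generic element of $X$ is a wild solution

Consider the countably many sets

$$F_{\phi,r}=\{w\in X:\ \|z_w-\phi\|_{L^p(\Omega)}\le r\},\qquad G_{B,q,r}=\{(u,v)\in X:\ \|v\|_{L^q(B)}\le r\}.$$

Here $\phi$ runs over a countable dense subset of $L^p(\Omega;\mathbb R^2)$, the numbers $r>0$ and $q>p$ are rational, and $B\subset\Omega$ is a ball with rational centre and radius.

Each of these inequalities defines a convex, norm-closed subset of $E$, so the sets are closed in $X$. The boundary of a closed set is nowhere dense. By Baire's theorem, some $w=(u,v)\in X$ lies on none of their boundaries. In other words,

$$\text{if $w$ belongs to one of these sets, then it belongs to its interior in $X$.} \tag{6}$$

We show that this $w$ has the required properties.

**Step 1: if $w_k\to w$ in $X$, then $z_{w_k}\to z_w$ strongly in $L^p$.** Given a rational $r>0$, choose $\phi$ with $w\in F_{\phi,r}$. By (6), $w_k\in F_{\phi,r}$ for large $k$. For such $k$ we have $\|z_{w_k}-z_w\|_{L^p}\le2r$.

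**Step 2: $u$ solves (EL).** Take $w_k\in S$ with $w_k\to w$ in $X$. By Step 1 and (S2), $z_w\in\overline D$ a.e.

Fix $\zeta\in D$, let $\chi$ be given by Lemma 2, and let $\psi\in C_c^\infty(\Omega;[0,1])$. Applying Lemma 2 to each $w_k$, we find $w_k'\in S$ with

$$d(w_k',w_k)<\frac1k,\qquad \frac2\pi\int_\Omega\psi\,\chi(z_{w_k})\,dx\le\|z_{w_k'}-z_{w_k}\|_{L^1(\Omega)}+\frac1k .$$

By Step 1, both $z_{w_k}$ and $z_{w_k'}$ converge strongly to $z_w$. Letting $k\to\infty$ gives $\int_\Omega\psi\,\chi(z_w)\,dx=0$. Since $\psi$ is arbitrary, $\chi(z_w)=0$ a.e.

As $\zeta$ varies, the open sets $\{\chi>0\}$ cover $D$, and countably many of them suffice. Hence $z_w\notin D$ a.e. So $z_w\in\partial D$ a.e., and (2) holds.

**Step 3: $u$ satisfies (1).** By Lemma 3, no element of $S$ is an interior point of any $G_{B,q,r}$. Since $S$ is dense in $X$, these sets have empty interior. By (6), $w$ belongs to none of them.

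Thus $v\notin L^q(B)$ for all rational balls $B\subset\Omega$ and all rational $q>p$, and therefore for all balls $B\subset\Omega$ and all $q>p$. By Step 2, $|v|=|a(\partial_1u)|\le\Lambda(1+|\partial_1u|)$ a.e., so $\partial_1u\notin L^q(B)$. This completes the proof of the Theorem. ∎

## 3. Two remarks

**Other integrands.** The proof applies to $\partial_1\big(a(\partial_1u)\big)+\kappa\Delta'u=0$ for any $\kappa>0$ and any continuous $a$ such that $a(s)/s\to\lambda$ as $s\to+\infty$ and $a(s)/s\to\Lambda$ as $s\to-\infty$. This includes the integrands considered in [J, Section 6.1].

To see this, divide the equation by a constant and rescale $x_2,\dots,x_n$ so that $\kappa=\lambda\Lambda=1$. With $c$ as in (3), pick $\mu\in(\lambda,c)$. Subtracting a constant from $a$ does not change the equation, so we may assume that $a(s)\le\min(\mu s,s/\mu)$. The proof of Lemma 1(i) then works with $\mu$ in place of $\lambda$. Everywhere else we used only that $a$ is continuous and has linear growth.

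**The origin of $U$.** Put $\sigma=(s+t)/2$, which is positive on $D$, and $\tau=(s-t)/2$. At the endpoint $c=2/p-1$ of (3),

$$U=\tfrac2p\,\big(|\sigma|+|\tau|\big)^{p-1}\big(|\sigma|-(p-1)|\tau|\big).$$

This is a negative multiple of Burkholder's function for $1<p<2$. Lowering $c$ creates the concave crease along the diagonal $s=t$ that is used in Lemma 1(ii). The function stays coercive on $D$ as long as $c>\lambda$. These two requirements are compatible exactly when $p<p_{\lambda,\Lambda}$.
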